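# Super-Calogero-Moser-Sutherland systems and free super-oscillators: a rigidity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A confined super-Hamiltonian with dynamical $OSp(2|2)$ supersymmetry is always formally similar to free super-oscillators. We determine when this is a true equivalence, for superpotentials built on any real arrangement of $n$ hyperplanes in $\mathbb R^N$ with any positive couplings. All chambers are equivalent to the same free system if and only if the model is of Coxeter type. For equal couplings, the total spectrum of the $N$-fermion sector already decides the question. The main tool is a sharp bound: the lowest $N$-fermion level never exceeds $N+n$. We also show, for an arbitrary homogeneous superpotential on a single cone, that a complete polynomial mapping onto free super-oscillators exists only for Coxeter models.

## I. Introduction

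The rational Calogero-Moser-Sutherland (CMS) model has the excitation spectrum of free oscillators, and Gurappa and Panigrahi explained this by a similarity transformation [1]. Ghosh extended the transformation to the supersymmetric models of types $A$ and $BC$ [2]. He also showed that it exists, as an operator identity, for every superpotential $-\ln G+r^2/2$ with $G$ homogeneous. Since the transformation may leave the Hilbert space, he left open which of these models are really equivalent to free super-oscillators.

The positive cases are well understood. Supersymmetric CMS models exist for all root systems [3], and orthogonal eigenfunctions of type $A$ are known explicitly [4]. Further decoupling transformations, again formally valid for every conformal potential, were given in [5]. Much less is known about the converse. The models with near-neighbor interactions [6] and with unequal masses and couplings [7] are only partly solved. For the former, the transformation is known to produce singular terms [8]. For the latter, three-body numerics and perturbation theory indicate non-linear levels [9].

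The purpose of this paper is to prove the converse for all superpotentials built from real hyperplanes. This class contains the CMS models of all root systems and their multi-species and graph versions. We work at fixed couplings, and assume neither integrability nor any particular form of the eigenfunctions.

The proof compares the two ends of the $N$-fermion spectrum. For free super-oscillators, the sum of the frequencies is both the lowest $N$-fermion level and a coefficient of the high-temperature expansion. We show that this coefficient is always $N+n$, whereas the lowest level lies strictly below $N+n$ unless an explicit equilibrium condition holds.

This bound is a quantum counterpart of the strong polarization inequality of Martínez and Ortega-Moreno [10]. We use their chamber identity [10, 11], which extends one of Aomoto and Forrester [12]. We also use a change of variables from the proof of the Gaussian product inequality by Ouimet and Greaves [13]. For unequal couplings we need the theorem of Chen and Wang [14] on chambers of equal solid angle. To our knowledge, the four theorems below are new, apart from the direct implication recalled in Sec. III.A.

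Sec. II defines the Hamiltonians. Sec. III contains the rigidity theorem and its proof, and Sec. IV treats arbitrary homogeneous superpotentials. We summarize in Sec. V. The chamber identity is derived in Appendix A.

## II. Supersymmetric quantum mechanics on an arrangement: brief review

Let $v_1,\dots,v_n$ be pairwise non-parallel unit vectors in $\mathbb R^N$. Put $\alpha_j=v_j\cdot x$ and $r=|x|$, and fix couplings $\lambda_j>0$. Define
$$
G=\prod_j|\alpha_j|^{\lambda_j},\qquad w=\ln G,\qquad W=-w+\tfrac12r^2,\qquad \kappa=\sum_j\lambda_j,\qquad P=\prod_j\alpha_j .
$$
The supercharge $Q=\sum_a\psi_a^\dagger(p_a-i\partial_aW)$ gives the Hamiltonian of [2],
$$
H=\tfrac12\{Q,Q^\dagger\}=\tfrac12\left(-\Delta+r^2+|\nabla w|^2+\Delta w\right)-\kappa-\tfrac N2+N_f-\sum_{a,b}w_{ab}\psi_a^\dagger\psi_b . \tag{1}
$$
Here $N_f$ is the fermion number, and subscripts on $w$ denote derivatives.

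The connected components $C$ of $\{P\neq0\}$ are the *chambers*. For particles on a line, they are the ordering sectors. We call (1) a *Coxeter model* if the reflection in each hyperplane $\alpha_j=0$ permutes the hyperplanes and preserves the couplings.

Write states as $e^{-W}\eta$, and identify $\psi_a^\dagger$ with $\mathrm dx_a\wedge$. Then $\eta$ is a differential form, square integrable for $\mathrm d\mu=G^2e^{-r^2}\mathrm dx$. Up to a phase, $Q$ becomes the exterior derivative $\mathrm d$. Its formal adjoint is
$$
\delta=-\sum_a\psi_a\left(\partial_a+2w_a-2x_a\right).
$$
In each chamber we give $\mathrm d$ its maximal domain, so that $\mathrm d^*$ is the closure of $\delta$ on $C_c^\infty(C)$. The operator $H_C=\frac12(\mathrm{dd}^*+\mathrm d^*\mathrm d)$ is self-adjoint and has the supersymmetric vacuum $\eta=1$. We set $H=\bigoplus_CH_C$. As a differential operator, $H_C=\mathcal E-S$, where
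$$
\mathcal E=x\cdot\nabla+N_f,\qquad S=\tfrac12\Delta+\nabla w\cdot\nabla+\sum_{a,b}w_{ab}\psi_a^\dagger\psi_b,\qquad[\mathcal E,S]=-2S .
$$
The last relation gives the formal similarity of [2],
$$
(\mathcal E-S)\,e^{-S/2}=e^{-S/2}\,\mathcal E. \tag{2}
$$

In the original variables, the $N$-fermion sector of $H_C$ is the Friedrichs extension from $C_c^\infty(C)$ of
$$
\tfrac12(-\Delta+r^2+V)-\kappa+\tfrac N2,\qquad V=|\nabla w|^2+\sum_j\frac{\lambda_j}{\alpha_j^2}\ \ge0 . \tag{3}
$$
Its spectrum is discrete. We denote its lowest eigenvalue by $E_C$ and its partition function by $Z_C(t)$, and put $Z=\sum_CZ_C$.

A *free system* consists of $N$ super-oscillators with frequencies $\omega_i>0$. Its levels are $\sum_i\omega_i(n_i+\nu_i)$, with integers $n_i\geq0$ and $\nu_i\in\{0,1\}$, and $N_f=\sum_i\nu_i$. Its $N$-fermion sector has lowest level $\sum_i\omega_i$ and partition function
$$
\prod_i\frac1{e^{t\omega_i}-1}=\frac{t^{-N}}{\prod_i\omega_i}\Big(1-\frac t2\sum_i\omega_i+O(t^2)\Big). \tag{4}
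$$
Spectra are always counted with multiplicity.

**Lemma 1.** *Let $\eta$ be a polynomial form. Suppose that, for every $j$, the contractions of $\eta$ and $\mathrm d\eta$ with $v_j$ are divisible by $\alpha_j$. Then $\eta$ lies in the domain of $H_C$.*

*Proof.* The form $\delta\eta$ is polynomial. Take $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$. The function $\chi_\epsilon=\chi(\epsilon\ln|P|)\,\chi(\epsilon r^2)$ has compact support in $C$.

The difference $\delta(\chi_\epsilon\eta)-\chi_\epsilon\delta\eta$ is, up to sign, the contraction of $\eta$ with $\nabla\chi_\epsilon$. By hypothesis it is bounded by $\epsilon$ times a polynomial. Hence $\eta\in\operatorname{dom}\mathrm d^*$, and the same argument applies to $\mathrm d\eta$. Finally, all polynomial forms lie in $\operatorname{dom}\mathrm d$. ∎

## III. Equivalence: Coxeter models and free super-oscillators

Consider the following properties of the model (1).

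- (i) It is a Coxeter model.
- (ii) Every $H_C$ is equivalent to one and the same free system, by a unitary map preserving $N_f$.
- (iii) Every $H_C$ has the $N$-fermion spectrum of one and the same free system.
- (iv) The $N$-fermion spectrum of $H$ is that of finitely many copies of a free system.

**Theorem 1.**

*(a) For all arrangements and all positive couplings, (i), (ii) and (iii) are equivalent.*

*(b) They are also equivalent to (iv) if the couplings are equal, or if the hyperplanes are the mirrors of a reflection group.*

*(c) If $G$ is not of Coxeter type, then (iv) holds for at most one of the models $G^\beta$, $\beta>0$.*

Clearly (ii) implies (iii), and (iii) implies (iv). Since (iii) and (iv) concern only the spectrum, their failure excludes every transformation that matches complete sets of eigenstates.

### A. Coxeter models

That (i) implies (ii) is essentially known [2–4]. We include a short proof with the domains specified.

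Let $\Gamma$ be the reflection group, and let $f_1,\dots,f_N$ be its basic invariants, of degrees $\omega_i$. By Solomon's theorem [15], the space $\mathcal F$ of invariant polynomial forms has the basis $\prod_if_i^{n_i}(\mathrm df_i)^{\nu_i}$. Thus $\mathcal E$ acts on $\mathcal F$ as the free system with frequencies $\omega_i$.

The contraction of an invariant form with $v_j$ is odd in $\alpha_j$, so Lemma 1 applies to $\mathcal F$. Both $\mathrm d$ and $\delta$ preserve $\mathcal F$, and hence so does $S$. Since $S$ lowers the degree, $e^{-S/2}$ is a bijection of $\mathcal F$. By (2), it maps the above basis to eigenstates of $H_C$.

Suppose a form on $C$ is orthogonal to $\mathcal F$. Its $\Gamma$-invariant extension to $\mathbb R^N$ is then orthogonal to all polynomial forms. These are dense, because $\mu$ has finite exponential moments, so the form vanishes. The eigenstates are therefore complete, and (ii) follows.

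### B. The lowest level of the $N$-fermion sector

A *pencil* is the set of all hyperplanes of the arrangement containing a given intersection $\Pi$ of two of them. Fix a sense of rotation about $\Pi$. Let $\theta_{ij}\in(0,\pi)$ be the angle that carries member $i$ to member $j$.

**Theorem 2.** *For every arrangement and all positive couplings,*
$$
\min_CE_C\le N+n .
$$
*Equality holds if and only if, for every pencil and every member $i$ of it,*
$$
\sum_{j\ne i\ \text{in the pencil}}(\lambda_i+\lambda_j+1)\cot\theta_{ij}=0 . \tag{5}
$$
*In that case $E_C=N+n$ for all $C$.*

The proof is variational. The trial state will be the same polynomial in all chambers, but it must be weighted differently in each. The next lemma supplies the weights.

**Lemma 2.** *Given $a_1,\dots,a_n\geq1$, there are numbers $c_C>0$ such that, for all $i\neq j$,*
$$
\sum_Cc_C\int_C\frac{\prod_l|\alpha_l|^{a_l}}{\alpha_i\alpha_j}\,e^{-r^2}\mathrm dx=0 . \tag{6}
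$$

*Proof.* Let $\epsilon_l$ be the sign of $\alpha_l$ on $C$, and set
$$
c_C=\int_{\mathbb R_+^n}\prod_l\tau_l^{a_l-1}\exp\Big(-\Big|\sum_l\epsilon_l\tau_lv_l\Big|^2\Big)\,\mathrm d\tau .
$$
The integral converges, because every $\epsilon_lv_l$ has positive scalar product with a fixed point of $C$.

For $s\in\mathbb R_+^n$ define
$$
T_s(x)=x-\sum_l\frac{s_lv_l}{\alpha_l(x)},\qquad\text{so that}\qquad|T_s(x)|^2=r^2-2\sum_ls_l+\Big|\sum_l\frac{s_lv_l}{\alpha_l(x)}\Big|^2 .
$$
Fix $x\in C$ and substitute $\tau_l=s_l/|\alpha_l(x)|$ in $c_C$. This gives
$$
c_C\prod_l|\alpha_l(x)|^{a_l}\,e^{-r^2}=\int_{\mathbb R^n_+}e^{-|T_s(x)|^2}\prod_ls_l^{a_l-1}e^{-2s_l}\,\mathrm ds . \tag{7}
$$
The right-hand side is given by the same formula in every chamber.

The integrals in (6) converge absolutely. By Fubini's theorem, the left-hand side of (6) is therefore an integral over $s$ of
$$
\sum_C\int_C\frac{e^{-|T_s(x)|^2}}{\alpha_i\alpha_j}\,\mathrm dx
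=\int_{\mathbb R^N}e^{-|y|^2}\sum_C\frac{1}{\alpha_i(u_C)\,\alpha_j(u_C)\,\det T_s'(u_C)}\,\mathrm dy .
$$
Here $T_s$ maps each chamber diffeomorphically onto $\mathbb R^N$, and $u_C$ is the preimage of $y$ in $C$. The sum in the last integrand vanishes for every $y$. Both facts are shown in Appendix A. ∎

*Proof of Theorem 2.* Take $\Omega=P\,\mathrm dx_1\wedge\dots\wedge\mathrm dx_N$. It lies in the domain of each $H_C$ by Lemma 1, and $\mathcal E\Omega=(N+n)\Omega$. On $N$-forms the fermionic term of $S$ equals $\Delta w$. Moreover,
$$
\frac{\Delta P}P=\sum_{i\neq j}\frac{v_i\cdot v_j}{\alpha_i\alpha_j},\qquad
\frac{\nabla w\cdot\nabla P}P=\sum_{i,j}\lambda_i\frac{v_i\cdot v_j}{\alpha_i\alpha_j},\qquad
\Delta w=-\sum_i\frac{\lambda_i}{\alpha_i^2}.
$$
The double poles cancel, and we obtain
$$
H_C\,\Omega=(N+n-R)\,\Omega,\qquad R=\sum_{i<j}(\lambda_i+\lambda_j+1)\frac{v_i\cdot v_j}{\alpha_i\alpha_j}.
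$$
Lemma 2 with $a_l=2\lambda_l+2$ now yields
$$
\sum_Cc_C\,\big\langle\Omega,(H_C-N-n)\,\Omega\big\rangle=-\sum_Cc_C\int_CR\,P^2\,\mathrm d\mu=0 . \tag{8}
$$
At least one term on the left is non-positive, which proves the bound.

Suppose equality holds. Then every $H_C-N-n$ is non-negative on $N$-forms, so every term in (8) vanishes. Hence $\Omega$ is an eigenstate with energy $N+n$, and $R=0$.

Conversely, if $R=0$, then $\Omega$ is an eigenstate of constant sign in each chamber. It cannot be orthogonal to the positive ground state of (3), so $E_C=N+n$.

It remains to identify $R=0$ with (5). The polynomial $PR$ has degree less than $n$, so it vanishes if and only if every $\alpha_i$ divides it. This means that
$$
\sum_{j\neq i}(\lambda_i+\lambda_j+1)\frac{v_i\cdot v_j}{\alpha_j}=0\qquad\text{on }\alpha_i=0 .
$$
For $j$ in the pencil of $\Pi$, write $\pm v_j=\cos\theta_{ij}\,v_i+\sin\theta_{ij}\,e_\Pi$, where $e_\Pi$ is a unit vector orthogonal to $v_i$ and $\Pi$. On $\alpha_i=0$ we then have $v_i\cdot v_j/\alpha_j=\cot\theta_{ij}/(e_\Pi\cdot x)$. For different $\Pi$, the functions $1/(e_\Pi\cdot x)$ are linearly independent. This gives (5). ∎

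### C. High-temperature expansion

**Theorem 3.** *Let $\sigma_C$ be the fraction of the full solid angle occupied by $C$. As $t\to0$,*
$$
t^NZ_C(t)\to\sigma_C,\qquad Z(t)=t^{-N}\Big(1-\frac t2(N+n)+o(t)\Big). \tag{9}
$$

*Proof.* Let $X(s)$, $0\le s\le t$, be the centered Gaussian loop with independent components of covariance
$$
\frac{\cosh(t/2-|s-s'|)}{2\sinh(t/2)},
$$
and put $\xi=X(0)$. Let $\Phi=\exp\big(-\frac12\int_0^tV(X(s))\,\mathrm ds\big)$ if the loop avoids all hyperplanes, and $\Phi=0$ otherwise. Since $V\geq0$, we have $0\le\Phi\le1$. The Feynman-Kac formula [16] for (3) reads
$$
Z_C(t)=\frac{e^{t(\kappa-N/2)}}{(2\sinh(t/2))^N}\;\mathbb E[\Phi;\ \xi\in C]. \tag{10}
$$
Since $\mathbb P(\xi\in C)=\sigma_C$, both parts of (9) follow once we prove
$$
\mathbb E[1-\Phi]=t\sum_j\big(\lambda_j+\tfrac12\big)+o(t). \tag{11}
$$

Let $\Phi_j^\lambda$ be the same functional for the single hyperplane $\alpha_j=0$ with potential $\lambda(\lambda+1)/\alpha_j^2$. On each half-line, the corresponding oscillator has levels $2m+\lambda+\frac32$. Therefore
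$$
\mathbb E\,\Phi_j^\lambda=\frac{e^{-t(\lambda+1/2)}}{\cosh(t/2)}=1-t\big(\lambda+\tfrac12\big)+O(t^2). \tag{12}
$$

Put $\rho=t^{1/6}$. Increments of the components of $X$ have variance at most $|s-s'|$. By Kolmogorov's criterion, $t^{-1/2}\sup_s|X(s)-\xi|$ has moments of all orders bounded uniformly in $t$. So the event $\sup_s|X(s)-\xi|>\rho/2$ has probability $O(t^2)$, and we discard it.

Call $j$ *near* if $|\alpha_j(\xi)|<\rho$. The components of $\xi$ have variance of order $1/t$. Hence a given index is near with probability $O(t^{2/3})$, and two indices are near with probability $O(t^{4/3})$. We discard the latter event too. Two cases remain.

*No index is near.* The loop avoids the hyperplanes, and $1-\Phi\le Kt\sum_j\alpha_j(\xi)^{-2}$ for a constant $K$. Also,
$$
\mathbb E\big[\alpha_j(\xi)^{-2};\ |\alpha_j(\xi)|\ge\rho\big]=O(t^{1/2}/\rho)=O(t^{1/3}).
$$
This case contributes $O(t^{4/3})$ to (11).

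*Only $j$ is near.* Call this event $B_j$. The estimates just made, applied to $\Phi_j^\lambda$, show that
$$
\mathbb E[1-\Phi_j^\lambda;B_j]=\mathbb E[1-\Phi_j^\lambda]+O(t^{4/3}).
$$
On $B_j$ the loop stays at distance at least $\rho/2$ from the other hyperplanes. Along it,
$$
V=\frac{\lambda_j(\lambda_j+1)}{\alpha_j^2}+O\Big(\frac1{\rho|\alpha_j|}\Big)+O(\rho^{-2}).
$$
Fix $0<\lambda^-<\lambda_j<\lambda^+$. By Young's inequality, $V$ lies between the potentials for $\lambda^-$ and $\lambda^+$, up to $O(\rho^{-2})$. Consequently,
$$
1-\Phi_j^{\lambda^-}-O(t\rho^{-2})\ \le\ 1-\Phi\ \le\ 1-\Phi_j^{\lambda^+}+O(t\rho^{-2}).
$$
The error terms contribute $t\rho^{-2}\,O(t^{2/3})=O(t^{4/3})$. Using (12), and letting $t\to0$ and then $\lambda^\pm\to\lambda_j$, we find that $B_j$ contributes $t(\lambda_j+\frac12)+o(t)$. Summing over $j$ proves (11). ∎

### D. The converse

**Lemma 3.** *(a) If $\sum_{j\ne i}\cot\theta_{ij}=0$ for every member $i$ of every pencil, the hyperplanes are the mirrors of a reflection group.*

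*(b) If the hyperplanes are such mirrors and (5) holds, the model is a Coxeter model.*

Part (a) is equivalent to Agranovsky's theorem on harmonic products of linear forms; see [11].

*Proof.* (a) Describe a pencil by angles $\phi_1<\dots<\phi_m<\phi_1+\pi$. The hypothesis says that they form a critical point of $\sum_{i<j}\ln\sin(\phi_j-\phi_i)$. This function is strictly concave modulo common rotations, and equal spacing is critical. So every pencil is equally spaced. The reflection in any hyperplane therefore maps any other hyperplane to a member of their common pencil.

(b) Each pencil is equally spaced, so (5) becomes
$$
\sum_{l=1}^{m-1}\lambda_{i+l}\cot\frac{\pi l}m=0,
$$
with indices modulo $m$. For $0<p<m$,
$$
\sum_{l=1}^{m-1}e^{2\pi\mathrm ipl/m}\cot\frac{\pi l}m=\mathrm i\,(m-2p).
$$
Only the Fourier modes $p=0$ and $p=m/2$ of the couplings can thus be present. Hence $\lambda_{l+2}=\lambda_l$, which gives invariance under the reflections $l\mapsto2i-l$. ∎

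*Proof of Theorem 1.* Assume (iv). Comparing (4) with (9) gives $\sum_i\omega_i=N+n$. But $\sum_i\omega_i$ is also the lowest $N$-fermion level. Thus equality holds in Theorem 2, and **(iv) implies (5)**.

(a) Under (iii), Eqs. (4) and (9) give $\sigma_C=1/\prod_i\omega_i$ for every $C$. Chen and Wang [14] proved that an essential central arrangement whose chambers all have the same solid angle is a reflection arrangement. We apply this in the span of the $v_j$. Lemma 3(b) then gives (i). Together with Sec. III.A, this proves (a).

(b) For equal couplings, (5) is the hypothesis of Lemma 3(a). For mirrors, Lemma 3(b) applies directly.

(c) Suppose $\sum_j\big(\beta(\lambda_i+\lambda_j)+1\big)\cot\theta_{ij}=0$ for two values of $\beta$. Then it holds for all $\beta$. Taking $\beta=0$ and $\beta=1$, Lemma 3 shows that $G$ is of Coxeter type. ∎

### E. Multi-species and graph models

Take $N\geq3$ labelled particles of masses $m_a$ in a trap of common frequency. Let $G=\prod|x_a-x_b|^{\lambda_{ab}}$, where the product runs over the edges of a connected graph. In mass-weighted coordinates this is a model of type (1), with normals proportional to $e_a/\sqrt{m_a}-e_b/\sqrt{m_b}$.

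If the graph is not complete, it has edges $ab$ and $ac$ with $bc$ missing. These two edges form a pencil with non-orthogonal members, so (5) fails. For all masses and couplings, the lowest $N$-fermion level is then strictly below $N+n$, and (iv) is false.

If the graph is complete, a pencil $abc$ is equally spaced only if $(1+m_a/m_b)(1+m_a/m_c)=4$. Choosing $a$ to be the heaviest of the three forces equal masses. Invariance then forces equal couplings. So the original super-CMS model is the only member of this family that satisfies (iii).

## IV. Generalization: arbitrary homogeneous superpotentials

We now drop the hyperplanes and work on a single domain, but we assume that the mapping has the polynomial form used in [2].

Let $C$ be a connected open cone equal to the interior of its closure. Let $G>0$ be any smooth homogeneous function on $C$, and define $H_C$ as in Sec. II. Let $A$ be a graded algebra of real polynomials containing $1$ and $r^2$. Let $\mathcal F$ be the algebra of forms generated by all $f$ and $\mathrm df$ with $f\in A$. These generators play the role of the bosonic and fermionic creation operators.

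We call the mapping *complete* if $S\mathcal F\subset\mathcal F$, and $\mathcal F$ is dense and contained in the domain of $H_C$. By (2), the spectrum of $H_C$ is then that of $\mathcal E$ on $\mathcal F$.

**Theorem 4.** *Suppose the mapping is complete and $H_C$ has the spectrum of a free system in each fermion sector. Then $C$ is a chamber of a finite reflection group. Moreover, $G$ is a constant multiple of $\prod_j|\alpha_j|^{\lambda_j}$, taken over the mirrors, with invariant real couplings.*

*Proof.* *Step 1: $A$ is a polynomial ring.* Choose homogeneous $f_1,\dots,f_N\in A$ such that
$$
\Omega=\mathrm df_1\wedge\dots\wedge\mathrm df_N=J\,\mathrm dx
$$
is non-zero and of least degree. In a free system, the $N$-fermion spectrum is a translate of the zero-fermion spectrum. Counting dimensions, the $N$-forms in $\mathcal F$ are therefore exactly $A\Omega$.

By Cramer's rule, every $g\in A$ satisfies $\mathrm dg=\sum_ih_i\,\mathrm df_i$ with $h_i\in A$. Euler's identity and induction on the degree give $A=\mathbb R[f_1,\dots,f_N]$.

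*Step 2: $\Delta A\subset A$.* For $f\in A$ we have
$$
S(f\eta)=(Sf)\,\eta+f\,S\eta+(\nabla f\cdot\nabla)\eta .
$$
Taking $\eta=g\in A$ shows that $\nabla f\cdot\nabla g\in A$. Taking $\eta=\Omega$ shows that $\nabla f\cdot\nabla J\in AJ$.

The Lie derivative of $\Omega$ along $\nabla f$ is obtained by replacing one $f_i$ at a time by $\nabla f\cdot\nabla f_i$, so it lies in $\mathcal F$. It also equals $(\nabla f\cdot\nabla J+J\Delta f)\,\mathrm dx$. Hence $\Delta f\in A$.

*Step 3: a polynomial that is a ratio of elements of $A$ lies in $A$.* This argument is due to Mendes and Radeschi [17]. For homogeneous $f\in A$ of degree $m$, the operator $f(\partial)=(\operatorname{ad}\Delta)^mf/(2^mm!)$ preserves $A$. It is the adjoint of multiplication by $f$ for the scalar product $(p,q)=(p(\partial)q)(0)$. The orthogonal projection $\pi$ onto $A$ is therefore $A$-linear. If $bh=a$ with $a,b\in A$ and $b\ne0$, then $b\,\pi(h)=a$, so $h=\pi(h)\in A$.

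*Step 4: the group.* Let $D=[\mathbb C(x):\mathbb C(f_1,\dots,f_N)]$. Near a generic point of $\mathbb C^N$ there are $D$ local biholomorphisms preserving all the $f_i$. They also preserve $\nabla f_i\cdot\nabla f_j\in A$, so they are complex isometries, and hence affine. Since they preserve $r^2$, they are linear.

They form a finite group $\Gamma\subset O(N,\mathbb C)$ with fixed field $\mathbb C(f_1,\dots,f_N)$, and $\Gamma$ is stable under complex conjugation. For $\gamma\in\Gamma$, the element $\bar\gamma^{-1}\gamma=\gamma^\dagger\gamma$ is positive definite and of finite order. It is thus the identity, and $\gamma$ is real.

By Step 3, $A=\mathbb R[x]^\Gamma$. By Step 1 and the Shephard-Todd theorem, $\Gamma$ is a reflection group, and $J$ is proportional to the product of the linear forms $\alpha_j$ of its mirrors [18].

*Step 5: the superpotential.* We have $\nabla w\cdot\nabla f_i=Sf_i-\frac12\Delta f_i\in A$. So $\mathrm dw$ is the restriction of a closed, invariant, rational form with at most simple poles on the mirrors. Closedness makes its residues $\lambda_j$ constant. The coefficients of $\mathrm dw-\sum_j\lambda_j\,\mathrm d\alpha_j/\alpha_j$ are then polynomials homogeneous of degree $-1$, so they vanish.

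*Step 6: the cone.* If $C$ met a mirror, an odd bump function divided by $G^2e^{-r^2}$ would be orthogonal to $A$, contrary to density. So $C$ lies in a chamber $C'$, to which $G$ extends smoothly. Since $\mathrm df_i\in\operatorname{dom}\mathrm d^*$,
$$
\int_C\operatorname{div}\big(\varphi\,G^2e^{-r^2}\nabla f_i\big)\,\mathrm dx=0\qquad\text{for all }\varphi\in C_c^\infty(C').
$$
The $\nabla f_i$ form a frame on $C'$, so the indicator function of $C$ has zero distributional gradient there. Thus $C$ is dense in $C'$, and $C=C'$. ∎

For example, the near-neighbor superpotential $G=\prod_a(x_{a+1}-x_a)^\lambda$, with $N\geq3$ and $\lambda>0$, admits no complete mapping onto a free system, even in the single sector $x_1<\dots<x_N$.

## V. Summary and Discussions

The similarity transformation (2) exists for every $OSp(2|2)$ model. Among models built on hyperplanes, we have shown that the chambers are equivalent to a common free system exactly in the Coxeter case. Two facts valid for all arrangements lie behind this: the bound $\min_CE_C\le N+n$, and the expansion (9), whose two terms do not depend on the couplings. For arbitrary homogeneous $G$, the polynomial construction of [2] gives a complete free spectrum only for Coxeter models.

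Two questions are not settled here. First, for unequal couplings, condition (5) has non-Coxeter solutions. An example is three lines with gaps close to $\pi/3$ and $\lambda_i+\lambda_j+1$ proportional to the tangent of the gap between $i$ and $j$. For such models we exclude (iii), but our argument does not exclude the weaker property (iv). Second, we do not know whether the spectrum of a single chamber determines a Coxeter model without the polynomial hypothesis of Sec. IV.

## Appendix A: The chamber identity

We follow [11]. Fix $s\in\mathbb R_+^n$. The map $T_s$ is the gradient of $\frac12r^2-\sum_ls_l\ln|\alpha_l|$. On each chamber this function has positive definite Hessian, diverges at the boundary, and grows quadratically. Hence $T_s$ maps each chamber diffeomorphically onto $\mathbb R^N$.

Fix $y$, with preimages $u_C$, and define
$$
M(u,x)=I+\sum_l\frac{s_l\,v_lv_l^{T}}{\alpha_l(u)\,\alpha_l(x)},\qquad L_C(x)=\det M(u_C,x).
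$$
We have $T_s(u)-T_s(x)=M(u,x)(u-x)$ and $M(u,u)=T_s'(u)$. Therefore $L_C(u_{C'})=0$ for $C'\neq C$, while $L_C(u_C)=\det T_s'(u_C)>0$.

Expanding the determinant shows that $L_C$ lies in the span of the products $\prod_{l\in K}\alpha_l^{-1}$, where $K$ indexes a linearly independent, possibly empty, set of the $v_l$. Orlik and Terao [19] proved that the dimension of this span equals the number of chambers. So the $L_C$ form a basis of it, and for $i\neq j$,
$$
\frac1{\alpha_i(x)\,\alpha_j(x)}=\sum_C\frac{L_C(x)}{\alpha_i(u_C)\,\alpha_j(u_C)\,\det T_s'(u_C)} .
$$
Let $x\to\infty$ along a generic ray. The left-hand side tends to $0$ and each $L_C$ tends to $1$. This is the identity used in Lemma 2.
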